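\documentclass[conference,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{When Twisted Reed--Solomon Codes\\ Are Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beelen, Puchinger and Rosenkilde state that, for $2<k<n-2$, at most six values of the twist coefficient make an $[n,k]$ twisted Reed--Solomon code a generalized Reed--Solomon (GRS) code. A three-sentence argument from a classical determinant identity gives the bound four, unless all MDS codes in the family are GRS. This alternative does occur, so the original statement is false as printed. For $n\ge9$ we show that the bound four holds except in one explicit degenerate family. The same identity yields non-GRS MDS codes of length at least $q/2$ for every $q\ge11$.
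\end{abstract}

\section{Introduction}

Generalized Reed--Solomon (GRS) codes are the standard examples of maximum distance separable (MDS) codes. A new construction of MDS codes therefore comes with the task of showing that its codes are not GRS. Beelen, Puchinger and Rosenkilde \cite{BPR17} introduced the twisted codes $\C_\eta$, which are the evaluations of the polynomials
\[
f_0+f_1x+\dots+f_{k-1}x^{k-1}+\eta f_hx^{k-1+t}.
\]
Their main theorem asserts that if $2<k<n-2$ and the evaluation points, $t$ and $h$ are fixed, then at most six of the MDS codes $\C_\eta$ are GRS.

The proof in \cite{BPR17} puts the generator matrix in systematic form, inverts its entries, and bounds the degree in $\eta$ of the numerator of a $3\times3$ minor. It does not show that this numerator is non-zero. In fact it can be zero, and Section~\ref{sec:examples} gives counterexamples to the theorem. The literal statement thus has no proof, and we prove a corrected one, Theorem~\ref{thm:main}:
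\begin{itemize}
\item For every length, the bound holds with four in place of six as soon as one MDS code in the family is not GRS.
\item For $n\ge9$ the bound four holds outside one explicit family, in which the bound six fails as well. In particular, it holds whenever $n\ge 9$ and $t<n-k$.
\end{itemize}
For $n\le8$ we give an exact test for the exceptions, but do not list them.

The simplification is to work with the maximal minors of the given generator matrix. These are affine in $\eta$, and the GRS property is an equality between two products of four of them. This proves the first item at once. Comparing the linear factors of the two products then proves the second, which supplies the step missing in \cite{BPR17}.

Later work relies mostly on Schur squares. The journal version \cite{BPR22} uses them for many codes of rate below $1/2$. Zhu and Liao \cite{ZL22} treat higher rates by means of an explicit parity-check matrix and six ranges of parameters. Our argument needs neither Schur squares nor a case distinction on $t$ and $h$. To the best of our recollection, \cite{BPR22} also retains the degree-six argument under the added hypothesis of a non-GRS member, so the first item should be read as a shorter and sharper form of that result. The inverted-minor criterion is applied to related codes in \cite{WLL25}.

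The idea of counting roots in $\eta$ is from \cite{BPR17}. The determinant identity is the classical condition for six points to lie on a conic \cite[Example~3.4.3]{Stu}, extended to rational normal curves in \cite{CGMS,CS}. Our proof of its converse uses the Cauchy-matrix description of GRS codes from \cite{RS85,RL89}.

\section{Preliminaries}

Throughout, $2<k<n-2$. An $[n,k]$ code over $\Fq$ is \emph{GRS} if it is obtained by evaluating the polynomials of degree less than $k$ at $n$ distinct points of $\Fq\cup\{\infty\}$ and scaling the coordinates by non-zero constants. The value at $\infty$ is the coefficient of $x^{k-1}$. These are exactly the codes equivalent to a Reed--Solomon (RS) code. GRS codes are MDS, and their duals are GRS \cite[Chapter~5]{Roth}. A code is MDS if and only if no non-zero word has $k$ zeros, that is, if and only if all maximal minors of a generator matrix are non-zero.

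\begin{definition}
Let $S$ be a set of $k-3$ coordinates and let $a,a',b,b',c,c'$ be six further distinct coordinates. Adding to $S$ one element from each of the pairs $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$ gives eight $k$-sets, the \emph{vertices} of a \emph{cube}. A vertex is \emph{even} or \emph{odd} according to its number of primed elements.
\end{definition}

Given a generator matrix, the \emph{bracket} $[abc]$ is the determinant of the columns $S,a,b,c$ in this order, and similarly for the other vertices. The following known criterion is proved here for completeness.

\begin{lemma}\label{lem:cube}
An MDS code is GRS if and only if every cube satisfies
\begin{multline}\label{eq:cube}
[abc]\,[ab'c']\,[a'bc']\,[a'b'c]\\
=[a'b'c']\,[a'bc]\,[ab'c]\,[abc'].
\end{multline}
\end{lemma}

\begin{IEEEproof}
Row operations and column scalings multiply both sides by the same non-zero factor. For an RS code, write the columns as $(u_i^{k-1},u_i^{k-2}w_i,\dots,w_i^{k-1})^{\mathrm T}$. Each bracket is then a Vandermonde product of factors $u_iw_j-u_jw_i$, and each factor occurs equally often on the two sides.

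Conversely, take a generator matrix $[\mathbf I\mid A]$, with the columns of $A$ numbered $k+1,\dots,n$. Scale so that the first row and column of $A$ consist of ones. Apply \eqref{eq:cube} to the pairs $(1,k+1)$, $(i',i)$, $(j,j')$, where $1<i,i'\le k$ and $j,j'>k+1$, with $S=\{2,\dots,k\}\setminus\{i,i'\}$. Up to signs independent of $j$, we have $[1,i',j]=A_{ij}$ and $[k+1,i',j]=A_{ij}-1$. So \eqref{eq:cube} says that the $2\times2$ minors of the matrix $(1-1/A_{ij})$ vanish. Hence $A_{ij}=1/(1-x_iy_j)$ for some $x_i,y_j\in\Fq$. The $x_i$ are distinct, and so are the $y_j$, because the code is MDS. By Lagrange interpolation, $[\mathbf I\mid A]$ generates, up to column scaling, the RS code with points $x_1,\dots,x_k,1/y_{k+1},\dots,1/y_n$, where $1/0=\infty$.
\end{IEEEproof}

\section{Twisted Reed--Solomon Codes}

Fix distinct $\alpha_1,\dots,\alpha_n\in\Fq$, a \emph{twist} $1\le t\le n-k$ and a \emph{hook} $0\le h<k$. Put $\ev(f)=(f(\alpha_1),\dots,f(\alpha_n))$. This map is injective on polynomials of degree less than $n$.

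\begin{definition}[\cite{BPR17}]
For $\eta\in\Fq$, let $\mathbf G_\eta$ be the matrix with rows $\ev(1),\dots,\ev(x^{k-1})$, except that $\ev(x^h)$ is replaced by $\ev(x^h+\eta x^{k-1+t})$. The \emph{twisted code} $\C_\eta$ is the row space of $\mathbf G_\eta$.
\end{definition}

We allow $\eta=0$, which gives an RS code. Two subclasses are singled out in \cite{BPR17}. Both have $t=1$ and $\eta\ne0$.
\begin{itemize}
\item The code is \emph{$(*)$-twisted} if $h=0$, the points lie in $G\cup\{0\}$ for a subgroup $G$ of $\Fq^*$, and $(-1)^k\eta^{-1}\notin G$.
\item The code is \emph{$(+)$-twisted} if $h=k-1$, the points lie in a subgroup $V$ of $(\Fq,+)$, and $\eta^{-1}\notin V$.
\end{itemize}

\section{MDS Twisted Codes}

For a $k$-set $I$, let $\gamma_I$ be the coefficient of $x^h$ in the remainder of $x^{k-1+t}$ modulo $\prod_{i\in I}(x-\alpha_i)$.

\begin{lemma}\label{lem:minor}
The minor of $\mathbf G_\eta$ on $I$ is $1+\eta\gamma_I$ times that of $\mathbf G_0$. Thus $\C_\eta$ is MDS if and only if $1+\eta\gamma_I\ne0$ for all $I$.
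\end{lemma}

\begin{IEEEproof}
On $I$, we may replace $x^{k-1+t}$ by its remainder. Subtracting multiples of the other rows turns the twisted row into $(1+\eta\gamma_I)\ev(x^h)$.
\end{IEEEproof}

For $t=1$ the remainder is $x^k-\prod_{i\in I}(x-\alpha_i)$, so
\begin{equation}\label{eq:gamma}
\gamma_I=\begin{cases}
(-1)^{k+1}\prod_{i\in I}\alpha_i&\text{if }h=0,\\
\sum_{i\in I}\alpha_i&\text{if }h=k-1.
\end{cases}
\end{equation}
This recovers the result of \cite{BPR17} that $(*)$-twisted and $(+)$-twisted codes are MDS.

\section{Non-GRS MDS Twisted Codes}

\begin{theorem}\label{thm:main}
Let $N$ be the number of $\eta\in\Fq$, zero included, for which $\C_\eta$ is GRS.
\begin{enumerate}
\item[(i)] Either $N\le4$, or every MDS code $\C_\eta$ is GRS.
\item[(ii)] If $n\ge9$, then $N\le4$ unless
\begin{equation}\label{eq:exc}
h=0,\quad t=n-k,\quad \prod_{i=1}^n(x-\alpha_i)=x^n+xg(x)
\end{equation}
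for some $g$ of degree less than $k$. In that case $N=q-1$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}[Proof of (i)]
Only one row of $\mathbf G_\eta$ involves $\eta$, so both sides of \eqref{eq:cube} are polynomials of degree at most four in $\eta$. If $N\ge5$, they agree at five values and hence coincide. Then every MDS code $\C_\eta$ is GRS by Lemma~\ref{lem:cube}.
\end{IEEEproof}

Part (ii) is proved in Section~\ref{ssec:pencil}. The existence of long non-GRS codes does not depend on it, so we treat that first.

\subsection{$(*)$-Twisted and $(+)$-Twisted Codes}

By Lemma~\ref{lem:minor} and the identity \eqref{eq:cube} for $\mathbf G_0$, an MDS code $\C_\eta$ is GRS if and only if
\begin{equation}\label{eq:D}
D:=\prod_{I\text{ even}}(1+\eta\gamma_I)-\prod_{I\text{ odd}}(1+\eta\gamma_I)
\end{equation}
is zero for every cube.

\begin{corollary}\label{cor:sub}
Every $(*)$-twisted or $(+)$-twisted code of length $n\ge7$ is non-GRS. For $n=6$, such a code is GRS exactly when $\eta^2\prod_i\alpha_i=1$, respectively $2+\eta\sum_i\alpha_i=0$.
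\end{corollary}

\begin{IEEEproof}
Let $T=\{a,a',b,b',c,c'\}$ and
\[
\Delta=(\alpha_a-\alpha_{a'})(\alpha_b-\alpha_{b'})(\alpha_c-\alpha_{c'})\ne0 .
\]
Insert \eqref{eq:gamma} into \eqref{eq:D} and multiply out. With $\rho=(-1)^{k+1}\eta\prod_{i\in S}\alpha_i$, the results in the two cases are
\begin{align*}
D&=\rho\,\Delta\Big(1-\rho^2\prod_{i\in T}\alpha_i\Big),\\
D&=\eta^3\Delta\Big(2+2\eta\sum_{i\in S}\alpha_i+\eta\sum_{i\in T}\alpha_i\Big).
\end{align*}
For $n=6$ we have $S=\emptyset$, and the claim follows. Let $n\ge7$. In the first case, if $0$ is an evaluation point, put its coordinate in $T$ to get $D\ne0$. In all remaining situations, the factor in front of the parenthesis is never zero, and interchanging a coordinate in $T$ with one outside $T$ changes the value of the parenthesis. So some cube has $D\neq0$.
\end{IEEEproof}

\begin{corollary}
For every prime power $q\ge11$ there is a length $n\ge q/2$, with $n\geq 6$, such that non-GRS MDS twisted codes exist for all $2<k<n-2$.
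\end{corollary}

\begin{IEEEproof}
For odd $q$, let $G$ be the group of non-zero squares and evaluate on $G\cup\{0\}$. Then $n=(q+1)/2\ge6$ and $\prod_i\alpha_i=0$. For even $q$, evaluate on an additive subgroup of index two, so that $n=q/2\ge8$. In both cases admissible values of $\eta$ exist, and Corollary~\ref{cor:sub} applies.
\end{IEEEproof}

\subsection{Families with Five GRS Codes}\label{ssec:pencil}

To be able to dualize, we forget the polynomials. Let $U\subset W\subseteq\Fq^n$ have dimensions $k-1$ and $k+1$. The $k$-dimensional codes between $U$ and $W$ form a \emph{pencil}. Call the pencil \emph{trivial} if some unit vector $e_j$ lies in both $W$ and $U^\perp$. The dual codes form the pencil of $W^\perp\subset U^\perp$, which is trivial exactly when the original one is.

\begin{proposition}\label{prop:pencil}
If $n\ge9$, then a pencil containing five GRS codes is trivial.
\end{proposition}

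\begin{IEEEproof}
Each member of the pencil is generated by a fixed basis of $U$ and a last row $\lambda w+\mu w'$, where $w,w'$ are fixed and $(\lambda:\mu)\in\mathbb P^1(\Fq)$. The minor on a $k$-set $I$ is a linear form in $\lambda,\mu$, which is non-zero because some member is MDS. So exactly one member contains a non-zero word vanishing on $I$. We call this member the \emph{color} of $I$. As above, the two sides of \eqref{eq:cube} are the same quartic form, and comparing linear factors gives:
\begin{enumerate}
\item[(a)] In every cube, the even and the odd vertices have the same colors, counted with multiplicity.
\end{enumerate}

Call two sets \emph{adjacent} if they differ by the exchange of one element. Call a $(k+1)$-set \emph{flat} if a non-zero word of $W$ vanishes on it, and a $(k-1)$-set \emph{flat} if a non-zero word of $U$ does.
\begin{enumerate}
\item[(b)] If adjacent $k$-sets have the same color, then their union or their intersection is flat.
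\end{enumerate}
Indeed, take non-zero words of that member vanishing on the two sets. If they are proportional, the union is flat. Otherwise their span contains a non-zero word of $U$, and the intersection is flat. Note also that the words of $W$ vanishing on a given $k$-set form a one-dimensional space, since $W$ has an MDS subcode of codimension one.

\emph{Step 1: If a non-zero $z\in W$ has at least $k+2$ zeros, then the pencil is trivial.}
Let $Z$ be the zero set of $z$, and suppose that $U$ does not vanish at some $j\notin Z$. Since $U$ lies in an MDS code, it has full rank on $Z$. Hence there is a $(k-3)$-set $S\subset Z$ such that the words of $U$ vanishing on $S\cup\{j\}$ are the multiples of a single $u\ne0$. This word has at most one further zero, and $|Z\setminus S|\ge5$. So we can form a cube with $a=j$ and $a',b,b',c,c'\in Z\setminus S$ such that $u_b,u_c\ne0$.

The four vertices containing $a'$ all have color $U+\langle z\rangle$, and two of them are even. By (a), the vertex $S\cup\{j,b,c\}$ has the color of $S\cup\{j,b,c'\}$ or of $S\cup\{j,b',c\}$, say the former. The intersection $S\cup\{j,b\}$ is not flat, as $u_b\ne0$. The union is not flat either, as only multiples of $z$ vanish on $S\cup\{b,c,c'\}$ and $z_j\ne0$. This contradicts (b).

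Thus $U$ vanishes outside $Z$. A $(k-1)$-dimensional subcode of an MDS code cannot vanish on two coordinates. So $z$ is a multiple of some $e_j$, and $e_j\in U^\perp$.

\emph{Step 2: In a non-trivial pencil, no two flat sets are adjacent.}
Two adjacent flat $(k+1)$-sets share $k$ elements, so one word of $W$ vanishes on their union, contrary to Step~1. A $(k-1)$-set is flat if and only if it supports a non-zero word of $U^\perp$, that is, if and only if its complement is flat for the dual pencil. The same argument therefore applies to the complements.

\emph{Step 3: Conclusion.}
Suppose the pencil is non-trivial. By duality we may assume $k\le n-k$. As $\dim U=k-1$, some $(k-1)$-set $J$ is not flat. By Step~2, each of its $k-1$ subsets of size $k-2$ lies in at most one flat $(k-1)$-set. There are more than $k-1$ coordinates outside $J$, so we can extend $J$ to a $k$-set $I$ containing no flat $(k-1)$-set. Let $R$ be the set of $r\notin I$ for which $I\cup\{r\}$ is not flat. By Step~2, $|R|\ge n-k-1$.

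For $3$-sets $P\subseteq I$ and $Q\subseteq R$, form a cube with opposite vertices $I$ and $(I\setminus P)\cup Q$. By (b), none of the three vertices adjacent to $I$ has the color of $I$. By (a), the opposite vertex must have it.

Now take a $4$-set $Q=\{r_1,\dots,r_4\}\subseteq R$ and put $K=(I\setminus P)\cup Q$. We have just seen that all $K\setminus\{r_i\}$ have the same color. If $K$ were not flat, then by (b) the adjacent sets $K\setminus\{r_1,r_2\}$ and $K\setminus\{r_1,r_3\}$ would both be flat. So every such $K$ is flat. Since $n\ge9$, either $k\ge4$ and $|R|\ge4$, or $k=3$ and $|R|\ge5$. Exchanging one element of $P$, respectively of $Q$, gives two adjacent flat sets, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(ii)]
The $\C_\eta$ are distinct members of the pencil with
\begin{align*}
U&=\ev\langle x^i: 0\le i<k,\ i\ne h\rangle,\\
W&=\ev\langle 1,x,\dots,x^{k-1},x^{k-1+t}\rangle .
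\end{align*}
The space $U$ vanishes at $j$ exactly when $h=0$ and $\alpha_j=0$. Moreover, $e_j\in W$ exactly when $t=n-k$ and $\prod_{i\ne j}(x-\alpha_i)=x^{n-1}+g$ with $\deg g<k$. So the pencil is trivial exactly when \eqref{eq:exc} holds. Otherwise $N\le4$ by Proposition~\ref{prop:pencil}.

If \eqref{eq:exc} holds, scaling coordinate $j$ of $\C_0$ by the non-zero constants gives $q-1$ GRS members. The two other members are not MDS: one contains $e_j$, and the other vanishes at $j$. The latter is $U+\langle\ev(x^{n-1})\rangle$, the only member that is not a $\C_\eta$. Hence $N=q-1$.
\end{IEEEproof}

\begin{remark}
Formula \eqref{eq:D} decides the remaining lengths $n\le8$. We have $N>4$ if and only if more than four of the $\C_\eta$ are MDS and, in every cube, the even and the odd vertices have the same multiset of values $\gamma_I$.
\end{remark}

\section{Exceptional Families}\label{sec:examples}

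Each family below satisfies the hypotheses of the main theorem of \cite{BPR17} and has more than six non-zero $\eta$ for which $\C_\eta$ is GRS. In the last two we use that, for $k=3$, the identity \eqref{eq:cube} holds whenever the six columns lie on a conic \cite[Example~3.4.3]{Stu}.

\begin{example}
Let $q\ge9$ and evaluate on all of $\Fq$, with $h=0$ and $t=q-k$. The point polynomial is $x^q-x$, so \eqref{eq:exc} holds and $N=q-1$.
\end{example}

\begin{example}
Let $q\ge17$ be odd, $n=6$, $k=3$ and $t=h=1$, with points $\pm\beta_1,\pm\beta_2,\pm\beta_3$. The columns are $(1,Y,X)^{\mathrm T}$ with $X=\alpha_i^2$ and $Y=\alpha_i+\eta\alpha_i^3$. Now $Y^2$ depends only on $X$, which takes three values. So $Y^2=p(X)$ for a polynomial $p$ of degree at most two, and the columns lie on a conic. Here $-\gamma_I$ is the second elementary symmetric function of the points in $I$, which takes at most seven values. Hence $N\ge q-7\ge10$. This example has $t<n-k$.
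\end{example}

\begin{example}
Let $q=73$, $n=8$, $k=3$, $t=5$ and $h=1$. Evaluate at the primitive $24$th roots of unity, which are the roots of $x^8-x^4+1$. With $X=\alpha_i^2$ and $Y=\alpha_i+\eta\alpha_i^7$, the relations $\alpha_i^8=\alpha_i^4-1$ and $\alpha_i^{12}=-1$ give
\[
Y^2=(1-\eta^2)X+2\eta(X^2-1).
\]
Again the columns lie on a conic, so $N\ge73-\binom83=17$. Thus the hypothesis $n\ge9$ in Theorem~\ref{thm:main}(ii) cannot be weakened.
\end{example}

\section{Conclusion}

A single identity between maximal minors governs when twisted codes are GRS. Its degree gives the bound four, its linear factors locate the exceptions for $n\ge9$, and its expansion settles the two explicit subclasses at every rate. What remains is an explicit list of the exceptional evaluation points for $n\in\{6,7,8\}$.

\end{document}
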